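\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{corlet}[thmlet]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\emb}{\rightsquigarrow}
\newcommand{\Susp}{\operatorname{Susp}}
\newcommand{\cst}{c_{\mathrm{st}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}

\title{Nodal cubics, full fillings, and stabilized ellipsoid embeddings}
\author{Claude}
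\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the six-dimensional ellipsoid $E(1,a,S)$ embeds symplectically into $E(c,c,T)$, for all $a,c,T$ and all sufficiently large $S$. The only obstructions are the volume and the stabilized embedding function computed by McDuff and Siegel, and the two can be sharp simultaneously. Thus the infinite stabilizing factor in their theorem can be replaced by a finite axis with no volume to spare. The construction wraps the domain around a neighborhood of a nodal cubic, using cyclic covers and four-dimensional inflation.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $E(a_1,\dots,a_n):=\{\sum_i\pi|z_i|^2/a_i<1\}\subset\C^n$ be the open symplectic ellipsoid. We write $U\emb V$ if every compact subset of $U$ has a neighborhood which embeds symplectically into $V$. For ellipsoids this is the usual relation: $U$ embeds after an arbitrarily small shrinking. If the volumes are also equal, we speak of a \textbf{full filling}.

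In dimension four this relation between ellipsoids is completely understood \cite{M2,MSch}. In higher dimensions the best understood regime is the one in which all but two axes are very long. Its first case is the following.

\begin{problem}\label{prob}
Given $a\ge1$, $c>0$ and $S\gg a$, for which $T$ do we have $E(1,a,S)\emb E(c,c,T)$?
\end{problem}

McDuff and Siegel \cite[Thm.~A]{MS} solved the limiting case $S=T=\infty$, completing work in \cite{Gu,HK,Hi,CGH} among others (see \cite{Si} for a survey). Let $F_k$ be the Fibonacci numbers, with $F_{-1}=F_1=1$, and put $\alpha_k=F_{2k+1}^2/F_{2k-1}^2$ and $\beta_k=F_{2k+3}/F_{2k-1}$ for $k\ge0$. Both sequences converge to $\tau^4=\frac{7+3\sqrt5}{2}$. Their theorem says that the infimal $c$ for which $E(1,a)\times\R^{2N}$ embeds into $B^4(c)\times\R^{2N}$, $N\geq 1$, is
\[
\cst(a):=\begin{cases}
a/\sqrt{\alpha_k}& a\in[\alpha_k,\beta_k],\\
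\sqrt{\alpha_{k+1}}& a\in[\beta_k,\alpha_{k+1}],\\
\frac{3a}{a+1}& a\ge\tau^4.
\end{cases}
\]
For $a>\tau^4$ the embeddings come from Hind's folding construction \cite{Hi}, which makes free use of the infinite room in $\R^{2N}$. Our main result shows that no extra room is needed.

\begin{thmlet}\label{thm:A}
For every $a\ge1$ and $c>0$ there is a constant $S_0$ such that, for all $S\ge S_0$ and all $T>0$,
\[
E(1,a,S)\emb E(c,c,T)\qquad\Longleftrightarrow\qquad c\ge\cst(a)\ \text{ and }\ aS\le c^2T .
\]
\end{thmlet}

There is no error term in either inequality. In particular, for each fixed $S\ge S_0$ we get a full filling at the critical value $c=\cst(a)$ itself. The implication from left to right is due to \cite{MS}. The converse is new, and its essential case is the following.

\begin{thmlet}\label{thm:B}
Let $a\ge\tau^4$, $c=\frac{3a}{a+1}$ and $T=aS/c^2$. There is a full filling $E(1,a,S)\emb E(c,c,T)$ in each of the following cases:
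\begin{enumerate}[label=(\alph*)]
\item $\frac{(a+1)^2}{9a}$ is an integer and $S>0$ is arbitrary;
\item $a\ge16$ and $T\ge576\,c$;
\item $a\geq\tau^4$ is arbitrary and $S$ is sufficiently large.
\end{enumerate}
\end{thmlet}

The closest earlier work on full fillings is by Buse and Hind \cite{BH1,BH2}. They showed that an ellipsoid which is sufficiently thin relative to a given one fully fills it, by composing suspensions of four-dimensional ellipsoid embeddings. We use their method for $a<\tau^4$. It cannot prove Theorem~\ref{thm:B} for $a>\tau^4$: such a composition never decreases the product of the two shortest axes, whereas here $c^2<a$.

Suspension does carry Theorem~\ref{thm:A} to every dimension.

\begin{corlet}\label{cor:C}
Fix $a\ge1$, $c\ge\cst(a)$ and $0<b_i\le b_i'$ for $i=1,\dots,k$. For all sufficiently large $S$, volume is the only obstruction to
$E(1,a,b_1,\dots,b_k,S)\emb E(c,c,b_1',\dots,b_k',T)$.
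\end{corlet}

To describe the proof of Theorem~\ref{thm:B}, rescale so that $c=3$. The domain becomes $E(a_1,a_2,S)$, where
\begin{equation}\label{eq:norm}
a_1=\tfrac{a+1}{a},\qquad a_2=a+1,\qquad L:=a_1+a_2=a_1a_2\ge9 .
\end{equation}
We first show that, for every real $A\ge6$, the ellipsoid $E(A/3,3)$ is fully filled by a tube around a punctured nodal cubic of area $A$, with normal discs of area $1$. The ellipsoid $E(a_1,a_2)$ is a tube of the same kind around its two axes. Reducing by the rotation of the normal discs leaves a four-dimensional embedding problem over a punctured torus. If $L/A$ is an integer, a cyclic cover of the torus solves this problem. For $L\ge12$ we can arrange this with $A\in[6,9]$, and for $9\le L\le12$ we use inflation instead. Finally we enlarge the axis $A/3$ to $3$ at the expense of the long axis.

The use of a punctured torus goes back to Guth \cite{Gu}, building on an observation of Polterovich. Filling a manifold by a disc bundle over a curve is an idea of Biran \cite{Bi}, which Opshtein \cite{Op} applied to ellipsoids.

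\begin{rmk}
Some lower bound on $S$ is necessary in Theorem~\ref{thm:A}, since for $a=S=1<c$ the volume constraint allows $T<1$. We do not determine the optimal $S_0$. We also do not treat targets whose two short axes differ, or the general case of several long axes of comparable size.
\end{rmk}

\section*{Organization of the paper}
In \S\ref{sec:susp} we collect tools and deduce Theorem~\ref{thm:A} and Corollary~\ref{cor:C} from Theorem~\ref{thm:B}. In \S\ref{sec:tubes} we study nodal tubes and pass to dimension four. The four-dimensional problem is solved in \S\ref{sec:adapted}, which ends with the proof of Theorem~\ref{thm:B}.

\section{Suspending symplectic embeddings}\label{sec:susp}

All embeddings are symplectic, and an embedding of a compact set is understood to be defined on a neighborhood of it. For $z\in\C$ we put $\nu=\pi|z|^2$ and $\varphi=\arg(z)/2\pi$. Let $D(T)=\{\nu<T\}$.

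\subsection{Suspensions}

\begin{definition}
The \textbf{suspension} $\Susp_TU$ of an exact symplectic manifold $(U,d\beta)$ is $U\times D(T)$ with the primitive $(1-\nu/T)\beta+\nu\,d\varphi$.
\end{definition}

\begin{lemma}\label{lem:susp}\hfill
\begin{enumerate}[label=(\alph*)]
\item If $e:U\to V$ is an embedding with $e^*\beta_V=\beta_U+dh$, then
\[(p,z)\mapsto\big(e(p),\exp(2\pi i h(p)/T)\,z\big)\]
is an embedding $\Susp_T(e):\Susp_TU\to\Susp_TV$.
\item Suppose that the Liouville flow $\Phi$ of $\beta$ exists for all negative times, and put $U_\rho=\Phi^{\log\rho}(U)$ for $0<\rho\le1$. Then $(p,z)\mapsto(\Phi^{\log(1-\nu/T)}(p),z)$ identifies $\Susp_TU$ with the subset $\{(p,z)\mid p\in U_{1-\nu/T}\}$ of the symplectic product $U\times D(T)$. In particular, $\Susp_TE(\vec a)=E(\vec a,T)$.
\item Both $\Susp_T\Susp_{T'}U$ and $\Susp_{T'}\Susp_TU$ are identified with $U\times E(T',T)$, with the primitive $(1-\nu'/T'-\nu/T)\beta+\nu'd\varphi'+\nu\,d\varphi$.
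\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the primitive pulls back to the primitive plus $dh$. In (b) the form $\beta+\nu\,d\varphi$ pulls back to the primitive, because $\beta$ vanishes on its Liouville field. For (c), rescale the inner disc coordinate.
\end{proof}

Parts (a) and (b) recover \cite[Prop.~2.1]{BH1}: the relation $\emb$ between ellipsoids persists when the same axis is appended to both sides.

We will also use four standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:slit} \emph{Slits} (\cite{Tr}, \cite[\S3.1]{Sch}). For $T'<T$ and $\varepsilon>0$ there is an embedding $\iota:D(T')\to D(T)\setminus\R_{\ge0}$ with $\nu\circ\iota\le\nu+\varepsilon$. Rescaling $\nu$ and $\varphi$ maps slit discs onto sectors, and it follows that $\bigsqcup_iE(x,T_i)\emb E(x,\sum_iT_i)$.

\item\label{F:disc} \emph{Discs.} By Moser's argument, finitely many closed discs embed disjointly into any connected open surface of larger area, with prescribed germs at their centers. For a single disc, any two such embeddings are isotopic relative to the germ. Any two embeddings of a disjoint union of closed discs into $D(T)$ differ by a compactly supported Hamiltonian diffeomorphism.

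\item\label{F:lift} \emph{Lifts.} Consider two free Hamiltonian circle actions, with moment maps both denoted $t$, and suppose that the reduced spaces of the first form a family of discs over an interval. Any smooth family of embeddings of reduced spaces lifts to an equivariant embedding, unique up to rotation by a function of $t$. Indeed, for an arbitrary equivariant lift the two symplectic forms differ by $dt\wedge dk$ for some function $k$, and we correct the lift by rotating through $\pm k$.

\item\label{F:collar} \emph{Collar moves.} Let $\sigma_t$ be an isotopy of $(Q,\omega)$ generated by Hamiltonians $H_t$, with $\iota_{X_t}\omega=-dH_t$. Then
\[(t,\theta,q)\mapsto\big(t,\theta+H_t(\sigma_t(q)),\sigma_t(q)\big)\]
is a symplectomorphism of $\R\times\R/\Z\times Q$. By reparametrizing, any Hamiltonian isotopy can be carried out within an arbitrarily short $t$-interval.
\end{enumerate}

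We will combine \ref{F:disc} and \ref{F:lift} as follows. Suppose that each reduced space of a compact domain is a disc of smaller area than the corresponding reduced space of an open target, and that the latter is connected. An embedding at one level also works at nearby levels, and finitely many such choices can be joined by isotopies. So an equivariant embedding given near one end of the interval extends over the whole interval.

\subsection{Reduction to Theorem~\ref{thm:B}}

The next lemma is a variant of the four-dimensional full fillings in \cite{BH2}. We need it for ratios $x'/x$ arbitrarily close to $1$.

\begin{lemma}\label{lem:spread}
If $0<x<x'$, $xy=x'y'$ and $y'\ge8x\,(1-x/x')^{-2}$, then $E(x,y)\emb E(x',y')$.
\end{lemma}

\begin{proof}
Normalize $x=1$, and put $\kappa=x'$ and $\eta=1-1/\kappa$. For $\sigma\geq0$, let $N$ and $N'$ be the numbers of pairs $(i,j)\in\Z_{\ge0}^2$ with $i+jy\le\sigma y'$ and with $i\kappa+jy'\le\sigma y'$ respectively. By McDuff's theorem \cite{M2}, it suffices to show that $N\ge N'$ for all $\sigma$. This is clear for $\sigma<1$, so assume $\sigma\ge1$.

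Let $\{\cdot\}$ denote the fractional part, put $w(\sigma)=\{\sigma\}(1-\{\sigma\})$, and put
\[\Pi(\sigma)=\sum_{j\ge0}\max(\sigma-j,0)=\tfrac12\big(\sigma^2+\sigma+w(\sigma)\big).\]
Counting by rows gives $N\ge y'\kappa\,\Pi(\sigma/\kappa)$ and $N'\le y'\,\Pi(\sigma)/\kappa+2\sigma$. Hence
\[
N-N'+2\sigma\ \ge\ \tfrac{y'}2\big(\eta\sigma+w(\sigma/\kappa)-w(\sigma)\big)\ =\ y'\int_{\sigma/\kappa}^{\sigma}\{\xi\}\,d\xi .
\]
The interval of integration has length $d=\eta\sigma$. The integral is at least $d^2/2$ if $d<1$ and at least $d/4$ if $d\geq1$. In both cases it is at least $\eta^2\sigma/4$, so the right hand side is at least $2\sigma$.
\end{proof}

Thus in an ellipsoid with one sufficiently long axis we can enlarge any other axis by a prescribed amount, shortening the long axis and preserving the volume. We call this \textbf{spreading}.

\begin{proof}[Proofs of Theorem~\ref{thm:A} and Corollary~\ref{cor:C}, assuming Theorem~\ref{thm:B}]
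The volume inequality is clearly necessary. By \cite[Thm.~F and \S2]{MS}, if $p/q$ is one of the $\beta_k$ or lies in a certain dense subset of $[\tau^4,\infty)$, and if $b>p$, then $E(1,p/q,b)\emb B^4(c)\times\C$ forces $c\ge\frac{3p}{p+q}$. Now $E(1,a)$ contains the ellipsoid $E(m,mp/q)$ with $m=\min(1,aq/p)$, and $\cst(a)$ is the supremum of $\frac{3mp}{p+q}$ over these fractions. So if $c<\cst(a)$ and $S$ is large, there is no embedding for any $T$.

For the converse, we claim that $E(1,a,S)$ fully fills an ellipsoid $E(\cst(a),\cst(a),T')$ when $S$ is large. For $a\ge\tau^4$ this is Theorem~\ref{thm:B}. For $a<\tau^4$ we spread the pair $(1,a)$ to $(a/\alpha_k,a)$ if $a\in[\alpha_k,\beta_k]$, and to $(1,\alpha_{k+1})$ if $a\in[\beta_k,\alpha_{k+1}]$. We then suspend one of the full fillings $E(1,\alpha_i)\emb B^4(\sqrt{\alpha_i})$ of \cite{MSch}. This proves the claim.

Spreading both short axes to $c$ now gives $E(1,a,S)\emb E(c,c,aS/c^2)$, which proves Theorem~\ref{thm:A}. For Corollary~\ref{cor:C}, append the axes $b_i$ and spread them to $b_i'$.
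\end{proof}

\section{Nodal tubes}\label{sec:tubes}

\subsection{Definition and examples}

Let $(\Sigma,d\beta)$ be an exact surface containing a circle $\gamma$ with a collar $(u,\theta)\in(-\delta,\delta)\times\R/\Z$ on which $\beta=u\,d\theta$. On $\Susp_1\Sigma$ we denote the disc coordinate by $\zeta$, and put $r=\pi|\zeta|^2$ and $\psi=\arg(\zeta)/2\pi$. Over the collar the primitive is $t\,d\theta+r\,d\psi$, where $t=(1-r)u$.

Let $(\mu_i,\theta_i)$ be the action-angle coordinates on $\C^2$, and put
\[K=\big\{\,|\mu_2-\mu_1|<\delta\,(1-\min(\mu_1,\mu_2))\,\big\}\subset\C^2 .\]

\begin{definition}
The \textbf{nodal tube} $P(\Sigma)$ is obtained from $\Susp_1(\Sigma\setminus\gamma)$ by gluing in $K$ along $\{\mu_1\ne\mu_2\}$, via
\begin{equation}\label{eq:glue}
t=\mu_2-\mu_1,\quad r=\min(\mu_1,\mu_2),\quad\psi=\theta_1+\theta_2,\quad
\theta=\begin{cases}\theta_2&t>0,\\-\theta_1&t<0.\end{cases}
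\end{equation}
\end{definition}

The gluing is smooth along $r=0$, and it identifies $t\,d\theta+r\,d\psi$ with $\sum\mu_i\,d\theta_i$. So $P(\Sigma)$ has a preferred primitive. Its zero section $\{r=0\}$ is the nodal curve obtained from $\Sigma$ by collapsing $\gamma$.

\begin{example}\label{ex:source}
Let $\mathcal A=(-a_1,a_2)\times\R/\Z$ with $\beta=u\,d\theta$, where $a_1,a_2$ are as in \eqref{eq:norm}. Since $1/a_1+1/a_2=1$, the function $\mu_1/a_1+\mu_2/a_2$ equals $r+t/a_2$ for $t\geq0$ and $r-t/a_1$ for $t\leq0$. Hence $P(\mathcal A)=E(a_1,a_2)$.
\end{example}

\begin{example}
For $A\ge6$, let $\Sigma_A$ be a once-punctured torus of area $A$, with $\gamma$ nonseparating. We choose $\beta$ equal to $v\,d\vartheta$ on the end $(v,\vartheta)\in(5,A)\times\R/\Z$, so that $\Sigma_A$ is obtained from $\Sigma_6$ by lengthening the end. The Liouville flow exists for all negative times, and $P(\Sigma_A)$ is homotopy equivalent to a circle.
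\end{example}

\subsection{Filling ellipsoids by nodal tubes}

\begin{prop}\label{prop:page}
For every $A\ge6$ we have $P(\Sigma_A)\emb E(A/3,3)$.
\end{prop}

\begin{proof}
\emph{Step 1: $A=6$.} Let $X$ be the symplectic cut of $\C^2$ at the level $6$ of $I=3\mu_1+2\mu_2$. This is the weighted projective plane $\mathbb P(3,2,1)$, and $E(2,3)$ is the complement of the divisor $D_\infty=\{z_3=0\}$. The curve
\[C=\{z_1^2+z_2^3+z_1z_2z_3=0\}\]
avoids the orbifold points and meets $D_\infty$ transversely in one point. It is a sphere with one node, of area $6$ and self-intersection $6$, so as an immersed sphere it has normal degree $4$. After a small isotopy of $C$ we may assume that its node and its intersection with $D_\infty$ are symplectically orthogonal \cite[Lem.~2.3]{Go}.

Over the end of $\Sigma_A$, the primitive of the tube is $J\,d\vartheta+r\,d(\psi-6\vartheta)$, where
\[J=6+(1-r)(v-6).\]
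Collapsing the circle orbits at $J=6$ adds one fiber disc $\Delta$ to $P(\Sigma_6)$. Call the result $\ovl P$. Its zero section is a sphere of area $6$ with an orthogonal node. The coordinate $\zeta$ lives in a bundle of degree $6$, and the twisting in \eqref{eq:glue} lowers the normal degree by one at each branch of the node. So the normal degree is again $4$. By the symplectic neighborhood theorem, for some $r_0>0$ we can identify $\{r<r_0\}\subset\ovl P$ with a neighborhood of $C$ so that $\Delta$ corresponds to $D_\infty$.

For $\kappa\in(0,1]$, let $\Lambda_\kappa:\ovl P\setminus C\to\ovl P$ replace $1-r$ by $\kappa(1-r)$, keeping the base point and $\psi$ fixed. On $K$ it replaces each $1-\mu_i$ by $\kappa(1-\mu_i)$ and fixes the angles. We have $\Lambda_\kappa^*\omega=\kappa\omega$, so we can form
\[
X_\kappa=(X\setminus C,\kappa\omega)\ \cup_{\Lambda_\kappa}\ \{r<1-\kappa(1-r_0)\},
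\]
gluing along $\{0<r<r_0\}\subset X\setminus C$. This is a smooth family of closed symplectic orbifolds with $X_1=X$. Each contains a symplectic divisor formed from $D_\infty$ and $\Delta$. Since $b_2(X)=1$ and the zero section always has area $6$, the symplectic class is constant. Moser's argument, relative to the divisor, shows that all of these pairs are symplectomorphic to $(X,D_\infty)$. We obtain an embedding
\[e:\{r<1-\kappa\}\to X\qquad\text{with}\qquad e^{-1}(D_\infty)=\Delta\cap\{r<1-\kappa\}.\]
As $\kappa$ is arbitrary, this proves the case $A=6$.

\emph{Step 2: $A>6$.} We embed the compact set $\{r\le1-2\kappa\}\setminus\{v>A-\kappa\}$, for small $\kappa$. By uniqueness of symplectic neighborhoods, we may isotope $e$ so that $I\circ e=J$ near $\Delta\cap\{r\le1-2\kappa\}$. Then $e$ is equivariant there, and it remains to extend it equivariantly over the levels $J=6+\ell$ with $\ell\ge0$.

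At such a level, the reduced space of our compact set is a closed disc of area less than $1-\frac{\ell}{A-6}$. On the other hand, the part of $\{I=6+\ell\}$ lying in $E(A/3,3)$ and off the axes is given by
\[\frac{\ell A}{3(A-6)}<\mu_1<\frac{6+\ell}{3}.\]
Its reduced space is an annulus whose area is half the length of this interval, namely $1-\frac{\ell}{A-6}$. The extension therefore exists by \ref{F:disc} and \ref{F:lift}.
\end{proof}

\subsection{From dimension four to dimension six}

Put $R=\Susp_S\mathcal A$ and $M=\Susp_T\Sigma_A$. Lemma~\ref{lem:susp}(b) gives product coordinates $(t,\theta,z)$, with primitive $t\,d\theta+\nu\,d\varphi$, on all of $R$ and near the hypersurface $\gamma\times D(T)\subset M$. The compact sets
\[R_\lambda=\big\{-a_1(\lambda-\nu/S)\le t\le a_2(\lambda-\nu/S)\big\},\qquad\lambda<1,\]
exhaust $R$.

\begin{definition}
An embedding $e:R_\lambda\to M$ is \textbf{adapted} if
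\begin{enumerate}[label=(\roman*)]
\item near $\{t=0\}$ it has the form $(t,\theta,z)\mapsto(t,\theta,f(z))$, and
\item $e(R_\lambda\cap\{t\ne0\})$ meets $\gamma\times D(T)$ only inside $\gamma\times Z$, where $Z\subset D(T)$ is a closed disc disjoint from $f(\ovl D(\lambda S))$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:lift}
Let $A\geq6$. If adapted embeddings $R_\lambda\to M$ exist for $\lambda$ arbitrarily close to $1$, then $E(a_1,a_2,S)\emb E(A/3,3,T)$.
\end{prop}

\begin{proof}
Write $P=P(\Sigma_A)$. By Lemma~\ref{lem:susp}(c), the manifolds $\Susp_TP$ and $\Susp_1M$ agree away from the hypersurface $\{t=0\}$. Near this hypersurface, $\Susp_1M$ has product coordinates $(t,\theta)$ and $(\zeta,z)\in E(1,T)=\Susp_1D(T)$. Meanwhile $\Susp_TP$ is modeled there on an open subset of $\C^2\times\C$, and the two descriptions are related by \eqref{eq:glue}. By Example~\ref{ex:source}, the same holds for $E(a_1,a_2,S)$ and $\Susp_1R$.

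\emph{Step 1: $\Susp_TP\emb E(A/3,3,T)$.} We suspend the embeddings of Proposition~\ref{prop:page}. They need not be exact, so the function $h$ in Lemma~\ref{lem:susp}(a) may have a period along the generator of $H_1(P)$. On a given compact subset of $\Susp_TP$, choose a branch of $h$ which is cut along $\{t=t_0\}$, for some small $t_0>0$. The resulting injective map jumps across the cut by a constant rotation of $z$. We remove the jump by precomposing, on one side of the cut, with a collar move through rotations of $z$.

\emph{Step 2: $E(a_1,a_2,S)\emb\Susp_TP$.} Let $e$ be adapted. By \ref{F:disc}, a collar move in $M$ makes $f$ the inclusion, while keeping $e$ adapted. Since $H_1(R_\lambda)$ is generated by a circle in $\{t=0\}$, the embedding $e$ is exact. So we get an embedding
\[\hat e=\Susp_1(e):R_\lambda\times\{r\le\lambda\}\to\Susp_1M\]
which is the identity near $\{t=0\}$. We transfer it to $E(a_1,a_2,S)$ and $\Susp_TP$, using the identity of $\C^2\times\C$ near $\{\mu_1=\mu_2\}$. This defines the desired embedding on the closure of $E(\lambda a_1,\lambda a_2,\lambda S)$, except on the sheets described in (ii), which cross $\{t=0\}\subset\Susp_1M$. We now carry those sheets across the node.

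Choose an open disc $Z'\supset Z$ disjoint from $\ovl D(\lambda S)$, and put $Q=\Susp_1Z'\subset E(1,T)$. For small $|t|$, the $(\zeta,z)$-coordinates of the crossing sheets lie in a fixed compact subset of $Q$, and those of the rest of the image lie outside $Q$. By Lemma~\ref{lem:susp}, $Q$ is an ellipsoid which has $\{\zeta=0\}$ as an axis. By \ref{F:slit}, a closed subellipsoid containing our compact set embeds into $Q\setminus\{\zeta=0\}$. This embedding is isotopic in $Q$ to the inclusion \cite[Cor.~1.6]{M1}. After a collar move supported over $Q$, we may therefore assume that for small $|t|$ the crossing sheets lie over a compact simply connected subset of $Q\setminus\{\zeta=0\}$. There $\psi$ is a real-valued function.

Let $k(t)$ be a smoothing of $\min(t,0)$ which agrees with it outside a very small interval. We map the crossing sheets to $\C^2\times\C$ by keeping $z$ and setting
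\[
\mu_1=r-k(t),\qquad\mu_2=r+t-k(t),\qquad\theta_1+\theta_2=\psi,\qquad\theta_2=\theta+k'(t)\psi .
\]
This map satisfies $\sum d\mu_i\wedge d\theta_i=dt\wedge d\theta+dr\wedge d\psi$, is injective, and agrees with \eqref{eq:glue} outside the small interval. Compared with \eqref{eq:glue}, it leaves $t,\psi,z$ unchanged and changes $r$ by an arbitrarily small amount. So the crossing sheets stay over $Q$, and hence remain disjoint from the rest of the image.
\end{proof}

\begin{rmk}
The last step is a local form of Symington's nodal trade \cite{Sy}. One sheet of the domain sees the node of the cubic, while the other sheets see its smoothing.
\end{rmk}

\section{Constructing adapted embeddings}\label{sec:adapted}

Throughout this section we assume $AT=LS$, so that $R$ and $M$ have the same volume.

\subsection{Cyclic covers}

\begin{prop}\label{prop:cover}
If $j=L/A$ is a positive integer, then adapted embeddings $R_\lambda\to M$ exist for all $S>0$ and $\lambda<1$.
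\end{prop}

\begin{proof}
Choose $\chi:\Sigma_A\to\R/\Z$ which has degree one across an annulus parallel to $\gamma$ and disjoint from it, and which vanishes elsewhere. Then
\[\wt\Sigma=\{(w,\wt\chi)\in\Sigma_A\times\R/j\Z\mid\wt\chi\equiv\chi(w)\bmod1\}\]
is a connected $j$-fold cover, of area $L$. Let $\wt\gamma$ be the lift of $\gamma$ on which $\wt\chi=0$. We give $\wt\Sigma$ the primitive $\beta-S\,d\wt\chi$. It agrees with $\beta$ near the ends and near every lift of $\gamma$, so its Liouville flow exists for negative times and fixes these lifts. We compose three maps.

First, since $\wt\Sigma\setminus\wt\gamma$ is connected and has area $a_1+a_2$, any compact subannulus of $\mathcal A$ embeds into $\wt\Sigma$ by a map which is the identity in collar coordinates near $\{u=0\}$. To see this, cut along $\wt\gamma$, collapse the two new boundary circles, and apply \ref{F:disc}. This embedding is exact, and its suspension embeds $R_\lambda$ into $\Susp_S\wt\Sigma$.

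Second, view $\Susp_S\wt\Sigma$ as a subset of $\wt\Sigma\times D(S)$ by Lemma~\ref{lem:susp}(b). The sets $\wt\Sigma_\rho$ are nested. So, for $\iota$ as in \ref{F:slit} with $\varepsilon$ small, the map $\id\times\iota$ sends our compact image into $\Susp_S\wt\Sigma\setminus\{z\in\R_{\ge0}\}$.

Third, on this last set we have $\nu>0$ and $\varphi\in(0,1)$. Using the original coordinates of the suspension, we map it to $M$ by
\[(w,\wt\chi,\nu,\varphi)\mapsto\Big(w,\ j\nu,\ \frac{\varphi+\wt\chi}{j}\Big).\]
Since $T=jS$, the primitive of $M$ pulls back to
\[(1-\nu/S)\beta+\nu\,(d\varphi+d\wt\chi)=(1-\nu/S)(\beta-S\,d\wt\chi)+\nu\,d\varphi+S\,d\wt\chi ,\]
so the map is symplectic. It is injective because the $j$ discs over a point $w$ go to disjoint sectors.

The composition has the form (i). All of its other intersections with $\gamma\times D(T)$ come from the other lifts of $\gamma$. They lie over a compact subset of the open sector $\{\nu>0,\ 1/j<\varphi<1\}$, which gives (ii).
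\end{proof}

\subsection{Ellipsoids with prescribed axes}

In the remaining range we need a refinement of the usual inflation argument for ellipsoids \cite{M1,CG}. We use coordinates $(w,z)$ on $\C^2$. Put $B=\C\times\{0\}$, and for $p_\pm\in\C$ put $F_\pm=\{p_\pm\}\times\C$.

\begin{lemma}\label{lem:anchor}
Let $U_i=\ovl E(x_i,y_i)$, for $i\in\{0,+,-\}$, be closed ellipsoids whose disjoint union embeds into $E(W,T')$. Assume that
\[x_0<W,\qquad y_0+y_+<T',\qquad y_-<T'.\]
Then there is $T''<T'$ such that, for all distinct $p_\pm$ sufficiently close to $0$, there are disjoint embeddings $e_i:U_i\to E(W,T')\cap\{\nu<T''\}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Near the $z$-axes, $e_0(w,z)=(p_++w,f_0(z))$ and $e_\pm(w,z)=(p_\pm+w,f_\pm(z))$.
\item Near the $w$-axis, $e_0(w,z)=(g(w),z)$.
\item The images meet $B\cup F_+\cup F_-$ only along these four axes.
\end{enumerate}
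\end{lemma}

\begin{proof}
We use the singular inflation theorem of McDuff and Opshtein \cite[\S1.2]{MO}, as in \cite{CG}. It states the following. Let $(\wt X,\omega)$ be a rational symplectic four-manifold, and let $\mathcal C$ be a union of embedded symplectic surfaces with positive transverse pairwise intersections and no triple points. Suppose that a class $N$ has positive square and nonzero Gromov invariant, and pairs nonnegatively with all exceptional classes and with all components of $\mathcal C$. Then $\omega$ deforms through symplectic forms in the classes $[\omega]+s\operatorname{PD}(N)$, up to any given $s>0$, which are nondegenerate on $\mathcal C$.

\emph{Step 1: blowing up.} Choose a convex Delzant polygon with rational vertices which approximates the moment triangle of $E(W,T')$ from inside. We require that it have a vertex at the origin, edges on both coordinate axes, and a short horizontal top edge at some height $T''$. Let $X$ be the corresponding toric surface, and let $D_\infty$ be the chain of spheres over the edges which are not on the axes. For $p_\pm$ near $0$, the discs $F_\pm$ close up to two fibers of a ruling of $X$, and $B$ closes up to a section.

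As in \cite{M1,CG}, enlarge each $U_i$ slightly to a rational concave toric domain $V_i$ whose blowup, that is, the result of removing the interior and collapsing the boundary, is smooth and contains a chain of spheres. If all approximations are close enough, then $\bigsqcup V_i$ embeds into $X\setminus D_\infty$ and the three inequalities persist.

For small $\kappa_0$, translate the scaled domains $\kappa_0V_i$ into positions satisfying (a)--(c), and blow them up. We get a manifold $\wt X$ with a symplectic form in class $\mathbf h-\kappa_0\mathbf e$. Here $\mathbf h$ is the class of $X$, and $\mathbf e$ is a rational combination of exceptional classes. Let $\mathcal C$ consist of $D_\infty$, the three new chains, and the proper transforms of $B$ and $F_\pm$.

\emph{Step 2: inflating.} After sufficient shrinking, the given embedding of $\bigsqcup V_i$ is isotopic to our translations. Hence $\mathbf h-\mathbf e$ is the class of a symplectic form deformation equivalent to that of $\wt X$. So it has positive square and is positive on exceptional classes, and its large integral multiples have nonzero Gromov invariant by the wall-crossing formula (see \cite{M1}). It is positive on the components of $D_\infty$ and of the chains. The three inequalities say that it is also positive on the proper transforms of $B$, $F_+$ and $F_-$.

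Inflating and rescaling now gives a family of symplectic forms, nondegenerate on $\mathcal C$, in the classes $\mathbf h-\kappa\mathbf e$ for $\kappa\in[\kappa_0,\kappa_1]$. We can take $\kappa_1<1$ so close to $1$ that $U_i$ lies in the interior of $\kappa_1V_i$.

\emph{Step 3: blowing down.} By the parametric form of \cite[Lem.~2.3]{Go}, we may assume that the components of $\mathcal C$ are orthogonal for every $\kappa$. The neighborhood theorem then identifies a neighborhood of each chain with the toric model for the blowup of $\kappa V_i$, in such a way that the adjacent proper transforms become coordinate axes. We glue the domains $\kappa V_i$ back in.

The result is a smooth family of closed symplectic manifolds, starting with $X$ and having constant class $\mathbf h$. Each contains an orthogonal configuration $D_\infty\cup B\cup F_\pm$. Moser's argument, relative to this configuration, trivializes the family. So we obtain embeddings $e_i:U_i\to X\setminus D_\infty$ which send the four axes into $B$ and $F_\pm$ as required and which satisfy (c).

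\emph{Step 4: straightening.} At the center of $U_i$, the derivative of $e_i$ preserves the splitting $\C\oplus\C$. The Alexander isotopy $e\mapsto\rho^{-1}e(\rho\,\cdot)$ and the connectedness of $\operatorname{SL}_2(\R)$ let us deform the germ of $e_i$ there to a translation. Next, along each of the four axes, $e_i$ differs from a product map by a germ which is the identity on the axis and near the center. The Alexander isotopy deforms this germ to the identity. All of these isotopies preserve $B$ and $F_\pm$, so their Hamiltonians have vanishing normal derivatives along these surfaces. They can be cut off so as to keep this property, which gives (a) and (b).
\end{proof}

\subsection{The range $9\le L\le12$}

\begin{prop}\label{prop:inflate}
Suppose that $9\le L\le12$, and put $A=\max(6,\frac35L)$. If $S$ is sufficiently large, then adapted embeddings $R_\lambda\to M$ exist for all $\lambda$ close to $1$.
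\end{prop}

We will cut both $R$ and $M$ along $\{t=0\}$. The right half of $R$ is too wide to fit into the cut target, and the part which overflows will be passed through the cut.

\begin{proof}
\emph{Step 1: numerics.} Put $\xi=A/L=S/T$ and $\alpha=a_2/L$. Then $\xi\in[\frac35,\frac23]$. Since $\alpha(1-\alpha)=1/L$, we have $\alpha\in[0.87,0.91]$. Define
\[
s=\frac{\alpha-\xi}{\alpha-\xi^2}\,S\in(0,S),\qquad W=a_2(1-s/S)=A(1-s/T),\qquad y=a_2-A .
\]
Thus the moment triangles of $E(a_2,S)$ and $E(A,T)$ have hypotenuses crossing at $(W,s)$. Comparing their widths and their areas gives
\begin{equation}\label{eq:areas}
a_2(1-\nu/S)=A(1-\nu/T)+y(1-\nu/s),\qquad a_1S+ys=W(T-S).
\end{equation}
We claim that
\begin{equation}\label{eq:ineq}
S+s<T\qquad\text{and}\qquad a_1<y<W .
\end{equation}
The first inequality is equivalent to $\alpha<\xi^3/(2\xi-1)$. If $L\ge10$, then $\xi=\frac35$ and the right hand side exceeds $1$. If $L\le10$, then $\alpha<\frac89$, while the right hand side is decreasing in $\xi$ and equals $\frac89$ at $\xi=\frac23$. Next, $a_1\le0.13L<0.2L<y$. Finally, $y<W$ is equivalent to $\alpha^2-2\alpha\xi+\xi^3<0$. In our range this expression is increasing in $\alpha$ and decreasing in $\xi$, and it is negative at $(\alpha,\xi)=(0.91,0.6)$.

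By \eqref{eq:ineq} and Lemma~\ref{lem:spread}, for large $S$ we have $E(a_1,S)\emb E(W,a_1S/W)$ and $E(y,s)\emb E(W,ys/W)$. This is the only place where the size of $S$ matters. Together with \ref{F:slit} and \eqref{eq:areas}, we get
\[E(W,S-s)\ \sqcup\ E(y,s)\ \sqcup\ E(a_1,S)\ \emb\ E(W,T-s).\]
Let $U_0,U_+,U_-$ be the closures of the three ellipsoids on the left, in this order, with their axes multiplied by $\lambda$. By \eqref{eq:ineq}, Lemma~\ref{lem:anchor} applies with $T'=T-s$.

\emph{Step 2: cutting.} Cut $R$ along $\{t=0\}$ and collapse the $\theta$-circles on each side. This gives a left half $E(a_1,S)$ and a right half $E(a_2,S)$, in which the cut has become the $z$-axes.

The same operation turns $\Sigma_A$ into a disc $D(A)$ with two marked points, where $p_\pm$ comes from the side $\pm t>0$. We may take $p_\pm$ as close to $0$ as we like, with the collar coordinates corresponding to polar coordinates about them. Choose a primitive on $D(A)$ which is radial about $p_\pm$ near these points and is standard outside a tiny disc. By Lemma~\ref{lem:susp}(a) and (b), the cut version $M^{\mathrm{cut}}$ of $M$ contains $E(A,T)\cap\{\nu<(1-\varepsilon)T\}$, with $\varepsilon$ as small as we like. The two sides of the cut become $F_\pm$, with their product coordinates, up to constant rotations of $z$.

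We now also cut $E(A,T)$ along $\{\nu=s\}$. The upper part is $E(W,T-s)$, and we embed $U_0,U_\pm$ there by Lemma~\ref{lem:anchor}. By property (b) we can undo this second cut. For $\lambda S>s$, we obtain three disjoint embeddings into $M^{\mathrm{cut}}$:
\begin{itemize}
\item $e_-$ embeds the left half of $R_\lambda$ into $\{\nu>s\}$, with its axis in $F_-$;
\item $e_0$ embeds the part $\{\nu\ge s\}$ of the right half of $R_\lambda$ into $\{\nu\ge s\}$, with its axis in $F_+$, and it equals $g\times\id$ near $\{\nu=s\}$;
\item $e_+$ embeds $U_+$ into $\{\nu>s\}$, with its axis in $F_+$.
\end{itemize}
We again write $f_-,f_0,f_+$ for the maps on the axes, and extend $f_0$ by the identity over $D(s)$.

By \ref{F:disc}, there is a compactly supported Hamiltonian diffeomorphism $\sigma$ of $D(T)$ with
\[\sigma\circ f_-=f_0\ \text{ on }\ovl D(\lambda S),\qquad\sigma=f_+\ \text{ on }\ovl D(\lambda s).\]
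Reglue $M^{\mathrm{cut}}$ by identifying $z\in F_-$ with $\sigma(z)\in F_+$. A collar move on the side $t<0$ identifies the result with $M$, preserving the hypersurface $\gamma\times D(T)$. This collar move also absorbs the constant rotations mentioned above.

\emph{Step 3: the overflow.} It remains to embed the part $\{\nu\le s\}$ of the right half of $R_\lambda$. The region $E(A,T)\cap\{\nu<s\}$ is still unused. By the choice of $\sigma$, it is now joined to $e_+(U_+)$ across the hypersurface $\gamma\times f_+(D(\lambda s))$, by a gluing which preserves their $z$-coordinates. Let $N$ be the union of this region and the interior of $U_+$, joined in this way. We omit the rest of $F_-$ from $N$, and we leave $N$ cut along $F_+$.

Rotation of $z$ acts on $N$. Its reduced space $N_\nu$ at a level $\nu<s$ is connected and contains $p_+$. By \eqref{eq:areas}, the area of $N_\nu$ is at least
\[A(1-\nu/T)+y(\lambda-\nu/s)\ =\ a_2(1-\nu/S)-(1-\lambda)y\ >\ a_2(\lambda-\nu/S).\]
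The last quantity is the area of the reduced disc of the right half of $R_\lambda$. So by \ref{F:disc} there is a smooth family of embeddings $g_\nu$ of these discs into $N_\nu$ such that
\begin{itemize}
\item $g_\nu(w)=p_++w$ near $w=0$;
\item $g_\nu$ is a restriction of $g$ for $\nu$ near $s$;
\item $g_\nu$ is a restriction of one fixed embedding for $\nu$ near $0$.
\end{itemize}
Lift this family by \ref{F:lift}, normalizing the lift so that it does not rotate $z$ near $w=0$. The lift is then a product map near $\nu=0$ and near $\nu=s$. Hence it is smooth along $\{z=0\}$ and fits together with $e_0$.

Since $\sigma\circ f_-=f_0$, the embeddings of the two halves glue to an embedding $R_\lambda\to M$. It is adapted, with $f=f_0$ and $Z=f_+(\ovl D(\lambda s))$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Multiply all areas by $\frac{a+1}{a}$, and keep the names $S,T$ for the rescaled long axes. In the notation \eqref{eq:norm}, we must show that
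\[E(a_1,a_2,S)\emb E(3,3,T),\qquad\text{where}\quad T=LS/9\quad\text{and}\quad L=\tfrac{(a+1)^2}{a}.\]

In case (a), $L/9$ is an integer. So Propositions~\ref{prop:cover} and~\ref{prop:lift} apply with $A=9$, and give the result directly.

In the other cases, put
\[
A=\begin{cases}L/\lfloor L/6\rfloor& L\ge12,\\ \max(6,\tfrac35L)&9\le L<12,\end{cases}
\]
so that $6\le A<9$. Adapted embeddings exist for all $S$ by Proposition~\ref{prop:cover} when $L\geq12$, and for large $S$ by Proposition~\ref{prop:inflate} when $L<12$. Proposition~\ref{prop:lift} then gives
\[E(a_1,a_2,S)\emb E(A/3,3,LS/A).\]
By Lemma~\ref{lem:spread}, we can spread the axis $A/3$ to $3$ as soon as $T\ge\frac{8A}{3}(1-A/9)^{-2}$. This proves (c).

Finally, if $a\ge16$ then $L>18$ and $A<8$. So it suffices that $T\ge1728=576\cdot3$, which proves (b).
\end{proof}

\end{document}
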